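\documentclass[aps,pra,tightenlines]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}
\newcommand{\ket}[1]{\left\vert #1\right\rangle}
\newcommand{\bra}[1]{\left\langle #1\right\vert}

\begin{document}

\title{Circuit QED: The interaction time needed to entangle two transmon qudits through a resonant cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine, up to a universal constant factor, the shortest interaction time needed to prepare any pure state of two $d$-level atoms (qudits) through a single cavity. One transition of each qudit couples resonantly to the cavity with strength at most $g$, and local pulses are unrestricted. For Schmidt coefficients $\lambda_0\geq\lambda_1\geq\cdots$, this time is of order $g^{-1}(\sum_k k\lambda_k)^{1/2}$. A maximally entangled state therefore takes a time of order $d^{3/4}/g$, whereas schemes that transfer one photon per Schmidt component take a time linear in $d$. The protocols are exact and deterministic, and use at most one photon. The exponent $3/4$ cannot be lowered by using more photons, by changing the initial state of the cavity, or by accepting a fixed infidelity. For two qutrits we give a five-step sequence that creates the maximally entangled state with interaction time $3.15/g$. This is six times shorter than in the resonant scheme of Ye \textit{et al.}, and within a factor of two of the optimum.
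\end{abstract}
\maketitle

\begin{center}
\textbf{I. INTRODUCTION AND MOTIVATION}
\end{center}

Two $d$-level systems can share more entanglement than two qubits, and superconducting transmons provide the extra levels without extra hardware. In circuit QED [1], separated transmons are usually entangled through a common cavity. Resonant protocols for building entangled states one excitation at a time have been developed for qubit-resonator systems [2-4], and two-qutrit entanglement through virtual excitations has also been proposed [5]. Experiments with neighboring transmons have realized two-qutrit gates [6] and Bell states of dimension up to four [7].

Two works are closest to the present one. Ye, Zheng, Lu, and Yang [8] showed that the state $\alpha\ket{00}+\beta\ket{11}+\gamma\ket{22}$ can be created with one cavity and resonant interactions only. Their nine-step sequence keeps the qutrits coupled to the cavity for a time $4\pi/g_1+2\pi/g_2$, where $g_1$ and $g_2$ are the coupling constants. Recently, Li \textit{et al.} [9] entangled two remote transmon qutrits by two partial photon emissions, each followed by a complete absorption. Extended to dimension $d$, that method needs $d-1$ complete absorptions, so its duration is linear in $d$.

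It is natural to ask how short the interaction can be. When local pulses are treated as free, the corresponding problem for two directly coupled qubits is solved [10,11]. For directly coupled qutrits, Malvetti and Van Damme [12] found time-optimal preparations for a class of product couplings. Basyildiz, Gong, and Ashhab [13] studied the speed of qudit controlled-phase gates numerically, and noted that rigorous methods for qudit speed limits are largely open. For mediated interactions, Krisnanda \textit{et al.} [14] proved that a mediator cannot beat a direct coupling under an energy constraint. We know of no earlier result that gives the time needed through a cavity as a function of the target state, or even of its dimension.

Here we answer this question in the resonant model of Ref.~[8], extended to $d$ levels and tunable couplings. Let the target have Schmidt coefficients $\lambda_0\geq\cdots\geq\lambda_{d-1}\geq0$, with $\sum_k\lambda_k^2=1$. We prove that the minimal interaction time obeys
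\begin{equation}
\frac{\sqrt{\Lambda}}{9}\leq gT_{\min}\leq14\sqrt{\Lambda},\qquad \Lambda=\sum_{k=1}^{d-1}k\lambda_k . \label{main}
\end{equation}
For the maximally entangled state $\ket{\Phi_d}=d^{-1/2}\sum_k\ket{k,k}$ we obtain the sharper bounds
\begin{equation}
\frac{d-1}{5.1\,d^{1/4}}\leq gT_{\min}\leq\frac83\,(d-1)^{3/4}. \label{maxent}
\end{equation}

These results have the following features: (i) Equation (\ref{main}) holds for every pure state in every dimension, with the same constants; (ii) The upper bounds come from explicit protocols that have unit fidelity in the model, and need no measurement or auxiliary system; (iii) The lower bounds hold for all pulse sequences and all photon numbers; (iv) The $d^{3/4}$ law survives a fixed infidelity and an arbitrary initial cavity state; and (v) For qutrits, our sequence is within a factor $2.4$ of the optimum for every state, and within a factor $2$ for $\ket{\Phi_3}$.

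Section II defines the model and introduces the basic operation, a resonant echo. Sections III and IV give the protocols for qutrits and qudits, and Sec.~V gives the lower bounds. Section VI discusses implementation and the limits of the model, and Sec.~VII concludes. The longer derivations are in the Appendix.

\begin{center}
\textbf{II. BASIC THEORY}
\end{center}

\begin{center}
\textbf{A. Two qudits coupled to a single cavity}
\end{center}

Each qudit $j=1,2$ has levels $\ket0,\ldots,\ket{d-1}$, and only its $\ket0\leftrightarrow\ket1$ transition couples to the cavity. With $\hbar=1$, the Hamiltonian in the interaction picture is
\begin{equation}
H(t)=\sum_{j=1,2}\left[g_j(t)\left(a^\dagger\ket0_j\!\bra1+\text{h.c.}\right)+h_j(t)\right],\qquad 0\leq g_j(t)\leq g. \label{H}
\end{equation}
Here $a$ is the annihilation operator of the cavity, and $h_j$ is an arbitrary Hamiltonian of qudit $j$, describing pulses and detunings. The controls are piecewise smooth, and instantaneous local unitaries are allowed.

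The \textit{interaction time} $T$ is the total time during which at least one coupling is on. Periods with both couplings off act as local unitaries and are not counted, as in Refs.~[10-13]. We define $T_{\min}$ as the infimum of $T$ over all protocols that take $\ket{0,0}\ket0_c$ to $\ket\Psi\ket0_c$, where $\ket0_c$ is the cavity vacuum. It depends only on the Schmidt coefficients of $\ket\Psi$.

In the frame that follows the local evolution of each qudit, Eq.~(\ref{H}) becomes
\begin{equation}
H=a^\dagger J+aJ^\dagger,\qquad J=L_1\otimes I+I\otimes L_2,\qquad L_j=g_j(t)\ket{u_j(t)}\!\bra{v_j(t)}, \label{frame}
\end{equation}
where $\ket{u_j}$ and $\ket{v_j}$ are orthonormal. Conversely, any piecewise smooth choice of such pairs is produced by suitable local controls.

\begin{center}
\textbf{B. Qudit driven by a classical pulse}
\end{center}

A pulse resonant with the $\ket k\leftrightarrow\ket{k+1}$ transition has the Hamiltonian $\Omega e^{i\phi}\ket k\!\bra{k+1}+\text{h.c.}$ A $\pi$ pulse lasts $\pi/(2\Omega)$ and gives
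\begin{equation}
\ket k\rightarrow-ie^{-i\phi}\ket{k+1},\qquad\ket{k+1}\rightarrow-ie^{i\phi}\ket k. \label{pulse}
\end{equation}
A $2\pi$ pulse lasts $\pi/\Omega$ and changes the sign of both levels. We write $\Omega_{10}$ and $\Omega_{21}$ for the Rabi frequencies of the two lowest transitions. The phase $\phi$ is zero unless stated otherwise.

\begin{center}
\textbf{C. Resonant echo}
\end{center}

Call one qudit the sender (S) and the other the receiver (R). Start from $\ket{1,0}_{SR}\ket0_c$ and switch on both couplings with strength $g$. The state keeps the form
\begin{equation}
\mu\ket{1,0}_{SR}\ket0_c-ix\ket{0,0}_{SR}\ket1_c-z\ket{0,1}_{SR}\ket0_c, \label{three}
\end{equation}
with $\dot\mu=-gx$, $\dot x=g(\mu-z)$, and $\dot z=gx$. After a time $t_1$,
\begin{equation}
\mu+z=1,\qquad\mu-z=\cos(\sqrt2gt_1),\qquad\sqrt2x=\sin(\sqrt2gt_1).
\end{equation}

Now decouple both qudits, apply a $2\pi$ pulse to the $\ket1\leftrightarrow\ket2$ transition of the sender, and couple them again for a time $t_2$. The pulse reverses the sign of the first term of the state (\ref{three}). Writing its coefficient from now on as $-\mu$, we have $\dot\mu=gx$, $\dot x=-g(\mu+z)$, and $\dot z=gx$. Thus $\mu-z$ is conserved, while the pair $(\mu+z,\sqrt2x)$ rotates at the rate $\sqrt2g$. For $0\leq\theta\leq\pi/2$, choose
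\begin{equation}
\sqrt2gt_1=\arccos(\cos\theta-\sin\theta),\qquad\sqrt2gt_2=\arctan\sqrt{\sin2\theta}. \label{times}
\end{equation}
Then $\sin(\sqrt2gt_1)=\sqrt{\sin2\theta}$, so the second window ends with $x=0$ and $\mu+z=\sqrt{1+\sin2\theta}=\cos\theta+\sin\theta$. The cavity is empty again, and
\begin{equation}
\ket{1,0}_{SR}\rightarrow-\left(\cos\theta\ket{1,0}_{SR}+\sin\theta\ket{0,1}_{SR}\right),\qquad\ket{2,2}\rightarrow-\ket{2,2}. \label{echo}
\end{equation}
The states $\ket{l,l}$ with $l\geq3$ are unchanged. We call this operation an echo of angle $\theta$. Its interaction time is $f(\theta)/g$, where $f(\theta)=g(t_1+t_2)$. Part A of the Appendix shows that
\begin{equation}
f(\theta)\leq2\sqrt{\tan\theta}. \label{fbound}
\end{equation}

A small rotation is therefore cheap. By contrast, a partial swap into the cavity followed by a complete swap out of it takes $(\theta+\pi/2)/g$, however small $\theta$ is. The square root in Eq.~(\ref{fbound}) reflects the familiar area law for an effect generated by a commutator. The same law underlies geometric gates [15] and the time-optimal control of indirectly coupled spins [16].

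\begin{center}
\textbf{III. GENERATION OF TWO-TRANSMON-QUTRIT ENTANGLED STATES}
\end{center}

The target is $\alpha\ket{0,0}+\beta\ket{1,1}+\gamma\ket{2,2}$, with arbitrary complex weights. Kets now list qutrit 1 first. Both qutrits start in the ground state. We omit the cavity, which is in the vacuum after every step. Define $\theta_1,\theta_2\in[0,\pi/2]$ by $\sin\theta_2=|\gamma|$, $\cos\theta_2\cos\theta_1=|\alpha|$, and $\cos\theta_2\sin\theta_1=|\beta|$.

Step 1: Drive the $\ket0\leftrightarrow\ket1$ transition of qutrit 1 with a $\pi$ pulse. This gives $-i\ket{1,0}$.

Step 2: Perform an echo of angle $\theta_2$ with qutrit 1 as the sender. By Eq.~(\ref{echo}), the state is now
\begin{equation}
i\cos\theta_2\ket{1,0}+i|\gamma|\ket{0,1}.
\end{equation}

Step 3: On qutrit 1, apply $\pi$ pulses to $\ket0\leftrightarrow\ket1$ and then to $\ket1\leftrightarrow\ket2$. At the same time, on qutrit 2, apply a $\pi$ pulse of phase $\phi'$ to $\ket1\leftrightarrow\ket2$ and then a $\pi$ pulse to $\ket0\leftrightarrow\ket1$. Equation (\ref{pulse}) gives $\ket{1,0}\rightarrow-\ket{0,1}$ and $\ket{0,1}\rightarrow ie^{-i\phi'}\ket{2,2}$. We obtain
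\begin{equation}
-i\cos\theta_2\ket{0,1}-|\gamma|e^{-i\phi'}\ket{2,2}.
\end{equation}

Step 4: Perform an echo of angle $\theta_1$ with qutrit 2 as the sender. The result is
\begin{equation}
i|\alpha|\ket{0,1}+i|\beta|\ket{1,0}+|\gamma|e^{-i\phi'}\ket{2,2}.
\end{equation}

Step 5: Drive the $\ket0\leftrightarrow\ket1$ transition of qutrit 2 with a $\pi$ pulse of phase $\phi$. The final state is
\begin{equation}
|\alpha|e^{i\phi}\ket{0,0}+|\beta|e^{-i\phi}\ket{1,1}+|\gamma|e^{-i\phi'}\ket{2,2}.
\end{equation}
For $\phi=(\arg\alpha-\arg\beta)/2$ and $\phi'=(\arg\alpha+\arg\beta)/2-\arg\gamma$, this is the target up to a global phase.

We add three remarks.

(a) For $\ket{\Phi_3}$ we have $\theta_2=\arcsin(1/\sqrt3)$ and $\theta_1=\pi/4$. Hence
\begin{equation}
gT=f(\theta_1)+f(\theta_2)=\frac1{\sqrt2}\left[\frac{3\pi}4+\arccos\frac{\sqrt2-1}{\sqrt3}+\arctan\left(\frac89\right)^{1/4}\right]\approx3.151. \label{qutrit}
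\end{equation}
At the same coupling, Ref.~[8] needs $gT=6\pi\approx18.85$. The method of Ref.~[9], carried over to a closed cavity with resonant swaps, needs $gT=\theta_1+\theta_2+\pi\approx4.54$.

(b) The sequence uses only resonant pulses and on-off resonant couplings. It has four coupling windows and eight pulses. Reference [8] has six windows and ten pulses, not counting the preparation of its initial superposition.

(c) The couplings need not be equal or continuously tunable. Part A of the Appendix constructs the echo for fixed $g_1\neq g_2$.

\begin{center}
\textbf{IV. GENERATION OF TWO-TRANSMON-QUDIT ENTANGLED STATES}
\end{center}

Since local unitaries are free, it suffices to prepare $\sum_k\lambda_k\ket{k,k}$. Put $W_n=\sum_{k\leq n}\lambda_k^2$ and
\begin{equation}
\ket{\Psi_n}=\sqrt{W_n}\ket{0,0}+\sum_{k>n}\lambda_k\ket{k,k}.
\end{equation}
Then $\ket{\Psi_{d-1}}$ is the initial state and $\ket{\Psi_0}$ is the target.

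\begin{center}
\textbf{A. A sequence of echoes}
\end{center}

To pass from $\ket{\Psi_k}$ to $\ket{\Psi_{k-1}}$, permute the levels so that $(0,k)\rightarrow(1,0)$ on qudit 1 and $(0,k)\rightarrow(0,1)$ on qudit 2. The components with index above $k$ then occupy levels $2$ and higher, which do not couple to the cavity. Perform an echo with qudit 1 as the sender and with
\begin{equation}
\tan\theta_k=\frac{\lambda_k}{\sqrt{W_{k-1}}}\leq\frac1{\sqrt k}.
\end{equation}
The inequality holds because the coefficients are ordered. Finally, undo the permutations and remove the known signs by local phases.

By Eq.~(\ref{fbound}), the passage from $\ket{\Psi_n}$ to $\ket{\Psi_0}$ takes
\begin{equation}
gT\leq2\sum_{k=1}^nk^{-1/4}\leq\frac83\,n^{3/4}. \label{seq}
\end{equation}
Taking $n=d-1$ proves the upper bound in Eq.~(\ref{maxent}). That bound in fact holds for every two-qudit state.

\begin{center}
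\textbf{B. Many components in one window}
\end{center}

When many Schmidt coefficients are small, it is faster to create them together, each at its own modulation frequency. Assume $\Lambda>0$, and let $n\geq0$ be the smallest integer for which
\begin{equation}
\epsilon=\sum_{k>n}\lambda_k^2\leq\frac18 .
\end{equation}
We shall create $\ket{\Psi_n}$ in a single window and then finish with $n$ echoes. If $\epsilon=0$, the window is omitted.

In Eq.~(\ref{frame}), take $L_1=\ket p\!\bra0$ and $L_2=-\ket0\!\bra q$. Here $p(t)$ and $q(t)$ are real vectors supported on the levels $k>n$, and their lengths are the couplings $g_1(t)$ and $g_2(t)$. For $k,l>n$,
\begin{equation}
J\ket{0,0}=\ket{p,0},\quad J\ket{k,l}=-q_l\ket{k,0},\quad J\ket{k,0}=0,\quad J^\dagger\ket{k,0}=p_k\ket{0,0}-\ket{k,q}.
\end{equation}
No second photon is created, and the state has the exact form
\begin{equation}
\Big(\mu\ket{0,0}+\sum_{k,l>n}M_{kl}\ket{k,l}\Big)\ket0_c-i\sum_{k>n}x_k\ket{k,0}\ket1_c ,
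\end{equation}
where
\begin{equation}
\dot\mu=-p\cdot x,\qquad\dot x=\mu p-Mq,\qquad\dot M=xq^{T}. \label{eom}
\end{equation}

We solve these equations backwards, by prescribing $x$ and $q$ and deducing $p$. Take a window of length $t_w=6\sqrt\Lambda/g$, and set
\begin{equation}
x_k=\frac23\sqrt{\frac{\lambda_k}k}\,\sin\frac{\pi kt}{t_w},\qquad q_k=\frac g2\sqrt{\frac{k\lambda_k}\Lambda}\,\sin\frac{\pi kt}{t_w}. \label{tones}
\end{equation}
With $\|\cdot\|$ the Frobenius norm, define
\begin{equation}
M(t)=\int_0^txq^T\,dt',\qquad\mu=\sqrt{1-|x|^2-\|M\|^2},\qquad p=\frac{\dot x+Mq}\mu. \label{inverse}
\end{equation}
The last two equations in (\ref{eom}) hold by construction. The first follows from $\mu\dot\mu=-x\cdot(\dot x+Mq)$.

Part B of the Appendix shows that $\mu\geq0.68$, $|p|\leq g$, and $|q|\leq g/2$ throughout the window. The vectors $p$ and $q$ are analytic in $t$, so their lengths and directions are piecewise smooth. The controls are therefore admissible. At $t=t_w$ we have $x=0$, and the orthogonality of the sines gives $M_{kl}=\lambda_k\delta_{kl}$. The state is exactly $\ket{\Psi_n}\ket0_c$.

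It remains to bound the cost of the echoes. If $n\geq1$, then $\sum_{k\geq n}\lambda_k^2>1/8$, and $\lambda_k\leq n^{-1/2}$ for $k\geq n$. Hence $\sum_{k\geq n}\lambda_k\geq\sqrt n/8$ and $\Lambda\geq n^{3/2}/8$. By Eq.~(\ref{seq}), the whole protocol takes
\begin{equation}
gT\leq\left(6+\frac83\sqrt8\right)\sqrt\Lambda<14\sqrt\Lambda .
\end{equation}
This proves the upper bound in Eq.~(\ref{main}).

The choice (\ref{tones}) follows an idea from sub-Riemannian geometry. The shortest closed curve with a prescribed matrix of enclosed areas assigns the $k$th harmonic to the $k$th largest area, and its squared length is a weighted sum like $\Lambda$ [17,18]. Equation (\ref{inverse}) turns this second-order picture into an exact solution of the quantum dynamics.

\begin{center}
\textbf{V. LOWER BOUNDS ON THE INTERACTION TIME}
\end{center}

We identify a two-qudit vector with its $d\times d$ matrix of coefficients. Its Schmidt coefficients are then the singular values $s_1\geq s_2\geq\cdots$ of that matrix, and its norm is the Frobenius norm. We write $\|\cdot\|_1$ for the trace norm. The main tool is the following lemma, proved in Part C of the Appendix.

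\medskip
\textbf{Lemma.} \textit{Let $A(t)$ and $B(t)$ be piecewise continuous matrices of sizes $d\times m$ and $m\times d$. Put $\ell_A=\int_0^T\|A\|_1dt$ and $\ell_B=\int_0^T\|B\|_1dt$. Then $K=\int_0^Tdt\int_0^tdt'\,A(t)B(t')$ satisfies}
\begin{equation}
s_k(K)\leq\frac{e^2}4\,\frac{\ell_A\ell_B}{k^2},\qquad\sum_kk\,s_k(K)\leq\frac{e^3}4\,\ell_A\ell_B. \label{lemma}
\end{equation}

Estimates of this kind are related to the classical weak-type bound for triangular truncation [19]. Our proof is direct and gives explicit constants.

\begin{center}
\textbf{A. Arbitrary target state}
\end{center}

Work in the frame of Eq.~(\ref{frame}), and expand the state in photon number as $\sum_n\psi_n(t)\ket n_c$. In matrix form, $J\psi=L_1\psi+\psi L_2^T$ and $J^\dagger\psi=L_1^\dagger\psi+\psi L_2^*$. The first two components of the Schr\"odinger equation are
\begin{equation}
\dot\psi_0=-iJ^\dagger\psi_1,\qquad\dot\psi_1=-i\xi,\qquad\xi=J\psi_0+\sqrt2J^\dagger\psi_2. \label{hier}
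\end{equation}
Integrating twice gives the exact identity
\begin{equation}
\psi_0(T)=\psi_0(0)-i\int_0^TJ^\dagger(t)\psi_1(0)\,dt-K,\qquad K=\int_0^T\!dt\int_0^t\!dt'\left[L_1^\dagger(t)\xi(t')+\xi(t')L_2^*(t)\right]. \label{duhamel}
\end{equation}
Higher photon numbers enter only through $\psi_2$, whose norm is at most one. No truncation of the cavity is needed. Since $\|L_j\|_1\leq g$,
\begin{equation}
b\equiv\int_0^T\|\xi\|_1dt\leq2g\int_0^T\left(\|\psi_0\|+\sqrt2\|\psi_2\|\right)dt. \label{b}
\end{equation}

If $b=0$, then $K=0$. Otherwise put $\eta=\sqrt{b/(gT)}$ and define the block matrices
\begin{equation}
A(t)=\begin{pmatrix}\eta L_1^\dagger(t)&\ \eta^{-1}\xi(T-t)\end{pmatrix},\qquad B(t')=\begin{pmatrix}\eta^{-1}\xi(t')\\ \eta L_2^*(T-t')\end{pmatrix}.
\end{equation}
Their iterated integral is $K$, as one sees by reversing both time variables in the second term. Moreover, $\ell_A,\ell_B\leq\eta gT+b/\eta=2\sqrt{gTb}$. The lemma gives
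\begin{equation}
k^2s_k(K)\leq e^2gTb,\qquad\sum_kk\,s_k(K)\leq e^3gTb. \label{Kbound}
\end{equation}

Because $\|\psi_0\|^2+\|\psi_2\|^2\leq1$, Eq.~(\ref{b}) implies $b\leq2\sqrt3\,gT$. For our initial state, $\psi_1(0)=0$ and $\psi_0(0)$ has rank one. At the end, $\psi_0(T)$ is the target up to local unitaries. Weyl's inequality states that $s_{k+r}(R-K)\leq s_k(K)$ whenever $R$ has rank at most $r$. Thus $\lambda_k=s_{k+1}(\psi_0(T))\leq s_k(K)$ for $k\geq1$, and
\begin{equation}
\Lambda\leq2\sqrt3\,e^3(gT)^2<70\,(gT)^2,\qquad k^2\lambda_k\leq2\sqrt3\,e^2(gT)^2<26\,(gT)^2.
\end{equation}
The first inequality proves the lower bound in Eq.~(\ref{main}). The second, with $k=d-1$ and $\lambda_k=d^{-1/2}$, proves the lower bound in Eq.~(\ref{maxent}).

\begin{center}
\textbf{B. Finite fidelity and arbitrary cavity states}
\end{center}

Let the cavity now start in any state that is uncorrelated with the qudits. Allow it to be driven by a classical field, and impose no condition on its final state. Let $\rho$ be the final state of the qudits, and define the fidelity by $\mathcal F=\sqrt{\bra{\Phi_d}\rho\ket{\Phi_d}}$. We claim that
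\begin{equation}
(gT)^2\geq\frac{\mathcal F^3d^{3/2}}{243}-\frac{\mathcal F\sqrt d}{36}. \label{robust}
\end{equation}

A time-dependent displacement of the cavity converts the drive into local terms $h_j$, so the drive can be dropped. Since $\mathcal F^2$ is linear in the initial state, we may take that state to be pure.

Let $D(\zeta)$ be the displacement operator. Then $D(\zeta)^\dagger HD(\zeta)=H+\zeta^*J+\zeta J^\dagger$, and the added terms are local. We remove them by a further local change of frame, which preserves $\|L_j\|_1$. Denote by $\psi_n^\zeta(t)$ the photon-number components of the displaced state in this frame. For each $\zeta$ they obey Eqs.~(\ref{hier})--(\ref{Kbound}), with corresponding quantities $K^\zeta$ and $b^\zeta$.

For a function $y(\zeta)$, write $[y]=(\int|y|^2d^2\zeta/\pi)^{1/2}$. The completeness relation $\int D(\zeta)\ket n\!\bra nD(\zeta)^\dagger d^2\zeta/\pi=I$ holds for every $n$. It gives $[\,\|\psi_n^\zeta(t)\|\,]=1$. By Eq.~(\ref{b}) and the Minkowski inequality,
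\begin{equation}
[\,b^\zeta\,]\leq2(1+\sqrt2)\,gT.
\end{equation}
The completeness relation for $n=0$ also expresses $\rho$ as a mixture of the unnormalized vectors $\psi_0^\zeta(T)$, each rotated by local unitaries. The overlap of a vector $\psi$ with $\ket{\Phi_d}$ is $|\mathrm{Tr}\,\psi|/\sqrt d\leq\|\psi\|_1/\sqrt d$. Therefore
\begin{equation}
\mathcal F\sqrt d\leq[\,\|\psi_0^\zeta(T)\|_1\,].
\end{equation}

Both $\psi_0^\zeta(0)$ and $\psi_1^\zeta(0)$ are multiples of $\ket{0,0}$. The first two terms of Eq.~(\ref{duhamel}) thus form a matrix supported on one row and one column, whose rank is at most two. Hence $s_{k+2}(\psi_0^\zeta(T))\leq e^2gTb^\zeta/k^2$. For any integer $r\geq1$, bounding the first $r+2$ singular values by the Cauchy-Schwarz inequality gives
\begin{equation}
\|\psi_0^\zeta(T)\|_1\leq\sqrt{r+2}\,\|\psi_0^\zeta(T)\|+\frac{e^2gTb^\zeta}r .
\end{equation}
Since $2(1+\sqrt2)e^2<36$, the last three displays yield
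\begin{equation}
\mathcal F\sqrt d\leq\sqrt{r+2}+\frac{36(gT)^2}r .
\end{equation}
Choose $r=\lfloor4\mathcal F^2d/9\rfloor-2$. If $r\geq1$, then $(gT)^2\geq r\mathcal F\sqrt d/108$, which implies Eq.~(\ref{robust}). If $r<1$, the right-hand side of Eq.~(\ref{robust}) is not positive, and there is nothing to prove.

The dependence on $\mathcal F$ is also of the right order. Preparing $\ket{\Phi_m}$ with $m=\lceil\mathcal F^2d\rceil$ reaches fidelity $\mathcal F$, and by Eq.~(\ref{seq}) it takes $gT\leq\frac83\mathcal F^{3/2}d^{3/4}$.

\begin{center}
\textbf{C. Two qutrits}
\end{center}

For small $d$, a geometric argument gives a better constant. Part D of the Appendix shows that every target satisfies
\begin{equation}
gT_{\min}\geq\sqrt{\Delta(2\pi-\Delta)/2},\qquad\Delta=\arccos\lambda_0. \label{geo}
\end{equation}
For $\ket{\Phi_3}$ this reads $gT_{\min}\geq1.595$. The time (\ref{qutrit}) is less than twice this value.

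For a general two-qutrit state, order the weights so that $|\alpha|\geq|\beta|\geq|\gamma|$, and put $y_k=\sqrt{\tan\theta_k}\in[0,1]$. Then $(1+y_1^4)(1+y_2^4)=\sec^2\Delta$. The function $\ln(1+y^4)$ is convex on $[0,1]$, so Eq.~(\ref{fbound}) gives
\begin{equation}
gT\leq2(y_1+y_2)\leq4(\sec\Delta-1)^{1/4}.
\end{equation}
The ratio of this bound to the bound (\ref{geo}) is $4[(\sec\Delta-1)/\Delta^2]^{1/4}(\pi-\Delta/2)^{-1/2}$. It increases with $\Delta$ and equals about $2.32$ at the largest possible value, $\Delta=\arccos(1/\sqrt3)$. The sequence of Sec.~III is thus within a factor $2.4$ of the optimum for every two-qutrit state.

\begin{center}
\textbf{VI. DISCUSSION AND POSSIBLE EXPERIMENTAL IMPLEMENTATION}
\end{center}

In an experiment, pulses and switching also take time. Let $\tau_d$ be the time needed to tune a qutrit into or out of resonance. The sequence of Sec.~III then lasts
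\begin{equation}
\tau=\frac{3\pi}{2\Omega_{10}}+\frac{5\pi}{2\Omega_{21}}+\frac{f(\theta_1)+f(\theta_2)}g+8\tau_d .
\end{equation}
The corresponding expression in Ref.~[8] is $7\pi/(4\Omega_{10})+13\pi/(4\Omega_{21})+6\pi/g+8\tau_d$, so no term has increased. One may also replace each echo by a partial and a complete swap, in the manner of Ref.~[9]. This gives $3\pi/(2\Omega_{10})+\pi/(2\Omega_{21})+(\theta_1+\theta_2+\pi)/g+6\tau_d$.

The table evaluates these three expressions for $\ket{\Phi_3}$, with $\Omega_{10}=\Omega_{21}=\Omega$ and $\tau_d=1.5$ ns. Its first row uses the parameters of Ref.~[8].
\begin{center}
\begin{tabular}{cc|ccc}
\hline\hline
$\ g/2\pi\ $ & $\ \Omega/2\pi\ $ & \ Ref.~[8]\ & \ Five steps, swaps\ & \ Five steps, echoes\ \\ \hline
100 MHz & 100 MHz & 67 ns & 26 ns & 37 ns\\
2 MHz & 50 MHz & 1562 ns & 390 ns & 303 ns\\ \hline\hline
\end{tabular}
\end{center}
When the pulses are as slow as the coupling, the two $2\pi$ pulses cost more than the echoes save, and swaps are preferable. When the coupling is the slow process, echoes are faster. If the sign of the coupling can be reversed directly, as in a parametric coupling, the $2\pi$ pulses are unnecessary.

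Our statements are exact for the Hamiltonian (\ref{H}). As in Ref.~[8], this Hamiltonian neglects the off-resonant coupling of higher transitions, which requires $g$ and $\Omega$ to be small compared with the anharmonicity. We have not simulated leakage or decoherence. The number of pulses grows with $d$, and the protocol of Sec.~IV\,B needs shaped local drives. The law $d^{3/4}$ therefore describes the full duration only when local control is much faster than the coupling.

The lower bounds of Secs.~V\,A and V\,B use only $\|L_j\|_1\leq g$. They therefore also cover sideband couplings to other transitions, and simultaneous couplings to several transitions whose strengths sum to at most $g$. They do not cover measurement with feedback, parametric amplification of the cavity, or auxiliary memory systems. Nor do they exclude faster protocols when the whole transmon ladder is coupled with growing matrix elements, as in the direct-coupling model of Ref.~[13].

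Finally, it is instructive to compare with a direct exchange $g(\ket{1,0}\!\bra{0,1}+\text{h.c.})$ on the same transitions. Each rotation of Sec.~IV\,A would then take $\theta_k/g\leq k^{-1/2}/g$, so $\ket{\Phi_d}$ would be reached within $2\sqrt d/g$. By Eq.~(\ref{maxent}), going through a cavity is slower by a factor that grows at least as $d^{1/4}$.

\begin{center}
\textbf{VII. CONCLUSION}
\end{center}

The interaction time needed to prepare a pure two-qudit state through a resonant cavity is fixed, up to a universal factor, by the single quantity $\sum_kk\lambda_k$. For maximal entanglement it grows as $d^{3/4}/g$. One photon suffices to attain this order, and no initial cavity state improves on it. For qutrits, two resonant echoes reduce the interaction time from $18.85/g$ to $3.15/g$, while no protocol that starts and ends with an empty cavity can go below $1.59/g$. The constants in our bounds are not sharp. The exact minimal time for $\ket{\Phi_3}$, and the best constant in the $d^{3/4}$ law, remain open.

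\begin{center}
\textbf{APPENDIX}
\end{center}

\begin{center}
\textbf{A. Properties of the echo}
\end{center}

Write $c=\cos\theta$ and $s=\sin\theta$, with $0<\theta<\pi/2$. Differentiating Eq.~(\ref{times}) gives
\begin{equation}
f'(\theta)=\frac1{2\sqrt{sc}}\left(c+s+\frac{c-s}{c+s}\right).
\end{equation}
The bracket is at most $2$. Indeed, this is equivalent to $1+2sc\leq c+3s$, which follows from $1\leq c+s$ and $c\leq1$. Hence $f'\leq1/\sqrt{sc}\leq1/(c\sqrt{sc})=(2\sqrt{\tan\theta})'$. Since $f(0)=0$, Eq.~(\ref{fbound}) follows.

Next let the sender and receiver have fixed couplings $G\cos\chi$ and $G\sin\chi$. After the first window, the amplitudes in the state (\ref{three}) are
\begin{equation}
\mu=\sin^2\chi+\cos^2\chi\cos Gt_1,\qquad x=\cos\chi\sin Gt_1,\qquad z=\sin\chi\cos\chi\,(1-\cos Gt_1).
\end{equation}
In the second window, $\mu\sin\chi-z\cos\chi$ is conserved, and $(\mu\cos\chi+z\sin\chi,\,x)$ rotates at the rate $G$. Stop when this pair lies on the positive first axis. The outcome is $(\mu,z)=(\cos\theta,\sin\theta)$ provided that the conserved quantity equals $\sin(\chi-\theta)$, that is,
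\begin{equation}
1-\cos Gt_1=\frac{\sin\chi-\sin(\chi-\theta)}{2\sin\chi\cos^2\chi}.
\end{equation}
For ordered weights, $\theta\leq\pi/4$, so the numerator lies between $0$ and $2\sin(\pi/8)<0.77$. If the couplings differ by at most a factor $\sqrt3$, then $\pi/6\leq\chi\leq\pi/3$, and the denominator is at least $\sqrt3/4>0.43$. The right-hand side is then below $2$, and a solution $t_1$ exists.

\begin{center}
\textbf{B. Admissibility of the controls in Sec.~IV\,B}
\end{center}

All sums in this part run over indices larger than $n$. By the Cauchy-Schwarz inequality, $\sum_k\lambda_k/k\leq\pi\sqrt{\epsilon/6}$. Equation (\ref{tones}) and $\epsilon\leq1/8$ then give
\begin{equation}
|q|\leq\frac g2,\qquad|\dot x|\leq\frac{2\pi\sqrt\Lambda}{3t_w}=\frac{\pi g}9,\qquad|x|^2\leq\frac49\,\frac\pi{\sqrt{48}}<0.202 .
\end{equation}
Furthermore,
\begin{equation}
M_{kl}(t)=\sqrt{\lambda_k\lambda_l\,\frac lk}\;P_{kl}(t),\qquad P_{kl}(t)=\frac2{t_w}\int_0^t\sin\frac{\pi kt'}{t_w}\sin\frac{\pi lt'}{t_w}\,dt'.
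\end{equation}
Here $0\leq P_{kk}\leq1$. For $k\neq l$, direct integration gives $|P_{kl}|\leq\pi^{-1}[\,|k-l|^{-1}+(k+l)^{-1}]\leq2/(\pi|k-l|)$. We symmetrize in $k$ and $l$, using $(l/k+k/l)/2=1+(k-l)^2/(2kl)$, and find
\begin{equation}
\|M\|^2\leq\epsilon+\frac4{\pi^2}\sum_{k\neq l}\lambda_k\lambda_l\left[\frac1{(k-l)^2}+\frac1{2kl}\right]\leq\epsilon+\frac4{\pi^2}\left(\frac{\pi^2}3+\frac{\pi^2}{12}\right)\epsilon=\frac{8\epsilon}3\leq\frac13 .
\end{equation}
The first term in the square brackets was summed with $2\lambda_k\lambda_l\leq\lambda_k^2+\lambda_l^2$, and the second with the above bound on $\sum_k\lambda_k/k$. It follows that $\mu^2>0.464$, so $\mu>0.68$, and
\begin{equation}
|p|\leq\frac g{0.68}\left(\frac\pi9+\frac1{2\sqrt3}\right)<0.94\,g .
\end{equation}

\begin{center}
\textbf{C. Proof of the lemma}
\end{center}

We first prove a determinant bound. If $A$ has $k$ rows and $B$ has $k$ columns, then
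\begin{equation}
|\det K|^{1/k}\leq\frac{e^2}4\,\frac{\ell_A\ell_B}{k^2}. \label{det}
\end{equation}
We may assume $\ell_A\ell_B>0$ and rescale $A$ and $B$ inversely, so that $\ell_A=\ell_B=\ell$. Let $Z(t)=\int_0^tB\,dt'$ and $K(t)=\int_0^tAZ\,dt'$. For $\nu>0$, define
\begin{equation}
Y=\begin{pmatrix}\nu^2K(t)\\ \nu Z(t)\\ I_k\end{pmatrix},\qquad X=\begin{pmatrix}0&A&0\\0&0&B\\0&0&0\end{pmatrix},
\end{equation}
so that $\dot Y=\nu XY$. With the orthogonal projector $\Pi=Y(Y^\dagger Y)^{-1}Y^\dagger$,
\begin{equation}
\frac d{dt}\ln\det(Y^\dagger Y)=\nu\,\mathrm{Tr}\left[\Pi(X+X^\dagger)\right]\leq\frac\nu2\|X+X^\dagger\|_1\leq\nu\left(\|A\|_1+\|B\|_1\right).
\end{equation}
The first inequality holds because $X+X^\dagger$ is Hermitian and traceless, so its positive eigenvalues sum to half its trace norm. Initially $Y^\dagger Y=I_k$, and at time $T$ we have $Y^\dagger Y\geq\nu^4K^\dagger K$. Hence $\nu^{4k}|\det K|^2\leq e^{2\nu\ell}$. The choice $\nu=2k/\ell$ gives Eq.~(\ref{det}).

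Now return to the general case. Multiplying $A$ on the left and $B$ on the right by fixed unitaries, we may assume $K=\mathrm{diag}(s_1,s_2,\ldots)$. Apply Eq.~(\ref{det}) to the first $k$ rows of $A$ and the first $k$ columns of $B$. Deleting rows or columns does not increase the trace norm, and $s_k\leq(s_1\cdots s_k)^{1/k}$. This proves the first inequality in Eq.~(\ref{lemma}).

For the second inequality, define
\begin{equation}
w_i=\int_0^T\big[(AA^\dagger)^{1/2}\big]_{ii}\,dt,\qquad w_i'=\int_0^T\big[(B^\dagger B)^{1/2}\big]_{ii}\,dt .
\end{equation}
These numbers sum to $\ell_A$ and $\ell_B$, respectively. Both are positive when $s_i>0$, since otherwise the $i$th row of $A$ or the $i$th column of $B$ would vanish almost everywhere.

Fix $k\leq\mathrm{rank}\,K$, and let $E$ be the $k\times d$ diagonal matrix with entries $w_i^{-1/2}$. The polar decomposition of $A$ and H\"older's inequality give $\|EA\|_1\leq\|E(AA^\dagger)^{1/4}\|\,\|(AA^\dagger)^{1/4}\|$. The squares of the two factors integrate to $k$ and $\ell_A$. Thus $\int_0^T\|EA\|_1dt\leq\sqrt{k\ell_A}$. Likewise, $\int_0^T\|BE'\|_1dt\leq\sqrt{k\ell_B}$, where $E'$ is the $d\times k$ diagonal matrix with entries $(w_i')^{-1/2}$. Equation (\ref{det}), applied to $EA$ and $BE'$, yields
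\begin{equation}
k\,s_k\leq k\,(s_1\cdots s_k)^{1/k}\leq\frac{e^2}4\sqrt{\ell_A\ell_B}\,\Big(\prod_{i\leq k}\sqrt{w_iw_i'}\Big)^{1/k}.
\end{equation}
Carleman's inequality [20] states that $\sum_k(y_1\cdots y_k)^{1/k}\leq e\sum_ky_k$ for nonnegative $y_k$. We sum over $k$ and use $\sum_i\sqrt{w_iw_i'}\leq\sqrt{\ell_A\ell_B}$. This gives the second inequality in Eq.~(\ref{lemma}).

\begin{center}
\textbf{D. Proof of Eq.~(\ref{geo})}
\end{center}

Assume $\Delta>0$. Write $\psi_0=\hat\psi\cos\vartheta$, with $\|\hat\psi\|=1$ and $0\leq\vartheta\leq\pi/2$. Then $\vartheta(0)=\vartheta(T)=0$ and $\|\psi_1\|\leq\sin\vartheta$.

The operator $J$ in Eq.~(\ref{frame}) is locally equivalent to $g_1\ket0_1\!\bra1+g_2\ket0_2\!\bra1$, whose operator norm is $(g_1^2+g_2^2)^{1/2}\leq\sqrt2g$. Equation (\ref{hier}) therefore gives $\|\dot\psi_0\|\leq\sqrt2g\sin\vartheta$. In particular, $\hat\psi$ has zero velocity wherever $\vartheta=0$. For $0<\vartheta<\pi/2$, the inequality reads
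\begin{equation}
\dot\vartheta^2+\cot^2\vartheta\,\|d\hat\psi/dt\|^2\leq2g^2. \label{metric}
\end{equation}
This is the metric known from the optimal control of three-level systems [21]. We bound its length directly.

Let $\vartheta_m>0$ be the maximum of $\vartheta$. If $\vartheta_m=\pi/2$, then $\sqrt2gT\geq\pi$, which implies Eq.~(\ref{geo}). Otherwise put $\kappa=\cot\vartheta_m$. By Eq.~(\ref{metric}) and the Cauchy-Schwarz inequality,
\begin{equation}
\sqrt2g\geq|\dot\vartheta|\sqrt{1-\kappa^2\tan^2\vartheta}+\kappa\,\|d\hat\psi/dt\| .
\end{equation}
The overlap of the target with any product state is at most $\lambda_0$, so the path of $\hat\psi$ has length at least $\Delta$. The angle $\vartheta$ rises to $\vartheta_m$ and returns to zero. The substitution $\kappa\tan\vartheta=\sin u$ gives
\begin{equation}
\int_0^{\vartheta_m}\sqrt{1-\kappa^2\tan^2\vartheta}\,d\vartheta=\frac\pi2\left(\sqrt{1+\kappa^2}-\kappa\right).
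\end{equation}
Hence
\begin{equation}
\sqrt2gT\geq\pi\sqrt{1+\kappa^2}-\kappa(\pi-\Delta)\geq\sqrt{\pi^2-(\pi-\Delta)^2},
\end{equation}
where the last step is again the Cauchy-Schwarz inequality. This is Eq.~(\ref{geo}).

\end{document}
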